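\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\bH}{\mathbb{H}}
\newcommand{\CH}{\mathbb{H}^{n}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}_{\frac12}}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[A short proof of a nonlocal Liouville theorem]{A short proof of the Cinti--Tan Liouville theorem in the Heisenberg group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of the theorem of Cinti and Tan that the CR covariant equation $\cP u=u^p$ has no positive cylindrical solution in $\CH$ when $0<p<\frac{Q+1}{Q-1}$, and of its counterpart in the half-space $\CH\times\R^+$. A finite induction on the radius compares a solution with its Kelvin transforms in concentric spheres. The tools are the weak maximum principle and polynomial barriers. No Euclidean Liouville theorem is needed, and invariance under one circle of rotations can replace cylindrical symmetry.
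\end{abstract}

\maketitle

\section{Introduction and Main Results}

This note concerns the nonexistence of positive solutions of
\begin{equation}\label{P}
\cP u=u^p\quad\text{in }\CH,
\end{equation}
where $\CH$ is the Heisenberg group, of homogeneous dimension $Q=2n+2$, and $\cP$ is the CR covariant version of the square root of $-\Delta_\bH$. Frank, Gonz\'alez, Monticelli and Tan \cite{FGMT} showed that $\cP$ is a multiple of the Dirichlet-to-Neumann map of
\[
\cL=\Delta_\bH+\partial_\lambda^2+4\lambda^2\partial_t^2\quad\text{in }\CH\times\R^+ .
\]
Cinti and Tan \cite{CT} used this to exclude, for subcritical $p$, solutions that are cylindrical, that is, radial in the horizontal variables $(x,y)$. We reprove their two main theorems under slightly weaker hypotheses.

\begin{Def}
A function is \emph{circular} if it is invariant under the rotations $x+iy\mapsto e^{i\alpha}(x+iy)$, $\alpha\in\R$. A function on a subset of $\CH\times[0,\infty)$ is \emph{regular} if it is $C^2$ where $\lambda>0$ and is differentiable, relative to the half-space, at the points where $\lambda=0$.
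\end{Def}

Cylindrical functions are circular, and functions in $C^2(\CH\times\R^+)\cap C^1(\overline{\CH\times\R^+})$ are regular. Hence the following statements contain those of \cite{CT}.

\begin{Thm}\label{main}
If $0<p<\frac{Q+1}{Q-1}$, then \eqref{P} has no positive circular solution $u\in C^2(\CH)$.
\end{Thm}

As in \cite{CT}, this is derived from a local statement, in which nothing is assumed at infinity.

\begin{Thm}\label{main2}
If $0<p<\frac{Q+1}{Q-1}$, then the only nonnegative, regular, circular solution of
\begin{equation}\label{ext}
\begin{cases}
\cL U=0&\text{in }\CH\times\R^+,\\
-\partial_\lambda U=U^p&\text{on }\CH\times\{0\}
\end{cases}
\end{equation}
is $U\equiv0$.
\end{Thm}

For the local equation $-\Delta_\bH u=u^p$, the cylindrical case is due to Birindelli and Prajapat \cite{BP}, who combined the CR inversion with moving planes in the $t$-direction. Versions of their argument based on integral inequalities appear in \cite{Yu,ZKR}. Ma and Ou \cite{MO} removed the symmetry assumption for $1<p<\frac{Q+2}{Q-2}$ by an identity of Jerison--Lee type, and an approach by moving spheres is proposed in \cite{Liu}. Circular solutions of the Lane--Emden system are studied in \cite{ZCWZ}.

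For the fractional equation, \cite{CT} follows the scheme of \cite{BP}; see also \cite{WCN} for later work on CR covariant equations. The proof in \cite{CT} needs two Hopf lemmas, one of them at a corner, and an analysis of minimum points near the singularity, at infinity and on the limiting plane. The outcome is that $U$ does not depend on $t$. A second nonlinear Liouville theorem, for the Euclidean half-space, is then needed to finish.

Our proof is organized around two incompatible estimates for the minimum $\mu(R)$ of a positive solution on the gauge half-ball of large radius $R$:
\[
\mu(R)\ge cR^{-(Q-1)/2}\qquad\text{and}\qquad \mu(R)^{p-1}\le C/R .
\]
Its framework comes from earlier work. On circular functions $\cL$ is a Grushin operator, and we use the Kelvin transform with which Monti and Morbidelli \cite{MM} carried the method of moving spheres (see Li and Zhu \cite{LZ}) over to such operators. Keeping the centre fixed in order to obtain a lower bound is the method of scaling spheres of Dai and Qin \cite{DQ}. The treatment of thin shells is a form of the narrow domain principle (see \cite{BN}), and the upper bound is a comparison argument in the spirit of \cite{AS}.

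What we add is a particularly short way of enlarging the spheres. Subcriticality gives the Kelvin transform a definite margin in the boundary condition, except on a thin shell, and one quartic polynomial takes care of the shell. The radius can therefore be multiplied by a fixed factor at each step. There is no limiting position to analyse, no corner lemma, no Sobolev inequality and no iteration of decay rates. The only outside result in the proof of Theorem \ref{main2} is the classical strong maximum principle, used once to pass from $U\ge0$ to $U>0$.

The remaining sections contain:
\begin{itemize}
\item notation and the definition of $\cP$ (Section 2);
\item the Kelvin transform (Section 3);
\item two linear lemmas (Section 4);
\item the proofs of the theorems (Section 5).
\end{itemize}

\section{Preliminaries on the Heisenberg group}

We write $\xi=(x,y,t)\in\R^n\times\R^n\times\R=\CH$ and use the conventions of \cite{CT}:
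\begin{gather*}
\hat\xi\circ\xi=\big(\hat x+x,\ \hat y+y,\ \hat t+t+2(x\cdot\hat y-y\cdot\hat x)\big),\\
\Delta_\bH=\sum_{j=1}^n\big[(\partial_{x_j}+2y_j\partial_t)^2+(\partial_{y_j}-2x_j\partial_t)^2\big].
\end{gather*}
The operator $\cL$ commutes with left translations in $\xi$. For $z=(\xi,\lambda)$ with $\lambda\ge0$, put
\[
r^2=|x|^2+|y|^2+\lambda^2,\qquad \rho=(r^4+t^2)^{1/4},\qquad \delta_kz=(kx,ky,k^2t,k\lambda).
\]
Thus $\lambda\le r\le\rho$, and $|\xi|_\bH=\rho(\xi,0)$ is the gauge norm. We denote by $B_R=\{\lambda\ge0,\ \rho\le R\}$ the \emph{closed} half-ball, and set
\[
m=Q-1=2n+1,\qquad \sigma=m+2-mp .
\]
The condition $p<\frac{Q+1}{Q-1}$ says that $\sigma>0$.

Expanding the squares gives $\cL=\cG+4\partial_t\sum_j(y_j\partial_{x_j}-x_j\partial_{y_j})$, where
\[
\cG=\Delta_{x,y,\lambda}+4r^2\partial_t^2
\]
and $\Delta_{x,y,\lambda}$ is the Laplacian of $\R^m$. Hence $\cL=\cG$ on circular functions. We shall use that
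\begin{equation}\label{rho}
\cG\rho^4=4(m+4)r^2,\qquad \partial_\lambda\rho=0\ \text{ on }\{\lambda=0\}\setminus\{0\}.
\end{equation}

The rest of this section is needed only for Theorem \ref{main}. Let $K(\xi,\lambda)=c_n\lambda\,\rho(\xi,\lambda)^{-Q-1}$. By homogeneity we can choose $c_n>0$ so that $\int K(\xi,\lambda)\,d\xi=1$ for all $\lambda>0$. For $u\in C_c^\infty(\CH)$, the extension of \cite{FGMT} is the Poisson integral
\begin{equation}\label{poisson}
U(\xi,\lambda)=\int_{\CH}u(\eta)\,K(\eta^{-1}\circ\xi,\lambda)\,d\eta,\qquad U(\cdot,0)=u,
\end{equation}
and there is a constant $\kappa>0$ such that
\begin{equation}\label{DN}
\cP u=-\kappa\,\partial_\lambda U(\cdot,0);
\end{equation}
see \cite[Theorem 1.1]{FGMT} and \cite[Theorem 1.2]{RT}. The same formulas define $\cP u$ for positive $u\in C^2(\CH)$. They presuppose only that \eqref{poisson} converges, that is,
\begin{equation}\label{tail}
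\int_{\CH}u(\eta)(1+|\eta|_\bH)^{-Q-1}\,d\eta<\infty .
\end{equation}
The proof of Lemma \ref{lem-ext} shows that this is the usual singular integral,
\[
\cP u(\xi)=\frac{\kappa c_n}{2}\int_{\CH}\frac{2u(\xi)-u(\xi\circ\eta)-u(\xi\circ\eta^{-1})}{|\eta|_\bH^{Q+1}}\,d\eta .
\]
If \eqref{tail} fails, this integral equals $-\infty$ everywhere. So \eqref{tail} is no restriction on solutions of \eqref{P}.

\section{Kelvin transform}

For $R>0$ and a function $V$ on the half-space, define
\[
V_R(z)=\Big(\frac R\rho\Big)^{m}V\big(\delta_{R^2/\rho^2}\,z\big),\qquad \rho=\rho(z)>0 .
\]
Unlike the CR inversion, the map $z\mapsto\delta_{R^2/\rho^2}z$ fixes a gauge sphere pointwise. Directly from the definition,
\begin{equation}\label{scale}
V_R=V\ \text{ on }\{\rho=R\},\qquad V_R(z)=k^mV_{kR}(\delta_{k^2}z)\ \text{ for }k>0 .
\end{equation}

\begin{Lem}[cf.\ \cite{MM}]\label{kelvin}
If $\cG V=0$ in $\{\lambda>0\}$, then $\cG V_R=0$ there. If moreover $V\ge0$ is regular and $-\partial_\lambda V=V^p$ on $\{\lambda=0\}$, then $V_R$ is regular away from the origin and
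\[
-\partial_\lambda V_R=(R/\rho)^\sigma\,V_R^p\quad\text{on }\{\lambda=0\}\setminus\{0\}.
\]
\end{Lem}

\begin{proof}
With $s=r^2$ and $\omega=(x,y,\lambda)/r\in S^{m-1}$, we have
\[
\cG=4s(\partial_s^2+\partial_t^2)+2m\,\partial_s+s^{-1}\Delta_\omega .
\]
In the polar coordinates $t+is=e^{2\tau+i\psi}$, for which $\rho=e^\tau$, this becomes
\begin{gather*}
\rho^2\cG=\sin\psi\,(\partial_\tau^2+m\partial_\tau)+\mathcal A,\\
\mathcal A=4\sin\psi\,\partial_\psi^2+2m\cos\psi\,\partial_\psi+(\sin\psi)^{-1}\Delta_\omega .
\end{gather*}
So $\cG V=0$ means that $v=\rho^{m/2}V$ satisfies $\sin\psi\,(v_{\tau\tau}-\frac{m^2}4v)+\mathcal Av=0$. This equation is preserved by the reflection $\tau\mapsto2\log R-\tau$, which turns $\rho^{m/2}V$ into $\rho^{m/2}V_R$.

On $\{\lambda=0\}$ we have $\partial_\lambda\rho=0$, so the chain rule gives
\[
-\partial_\lambda V_R=(R/\rho)^{m+2}\,V(\delta_{R^2/\rho^2}z)^p=(R/\rho)^{\sigma}V_R^p.\qedhere
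\]
\end{proof}

The choices $V=1$ and $V=\lambda$ show that $\cG\rho^{-m}=0$ and $\cG K=0$ in $\{\lambda>0\}$.

\section{Maximum principle and positivity}

Both lemmas are standard. They rest on the fact that $\cG w\ge0$ at an interior minimum of $w$.

\begin{Lem}\label{MP}
Let $w$ be regular and bounded below in $B_R\setminus\{0\}$. Suppose that $\cG w\le0$ where $\lambda>0$, that $\partial_\lambda w\le0$ where $\lambda=0$, and that $w\ge0$ where $\rho=R$. Then $w\ge0$.
\end{Lem}

\begin{proof}
For $\varepsilon>0$, the function $w_\varepsilon=w+\varepsilon(\rho^{-m}+e^R-e^\lambda)$ tends to $+\infty$ at the origin, so it attains its minimum. We have $\cG w_\varepsilon<0$ where $\lambda>0$, and $\partial_\lambda w_\varepsilon<0$ where $\lambda=0$. The minimum therefore lies on $\{\rho=R\}$, where $w_\varepsilon\ge0$. Let $\varepsilon\to0$.
\end{proof}

\begin{Lem}\label{positive}
Let $U\ge0$ be regular in $\{\lambda\ge0\}$, with $\cG U=0$ where $\lambda>0$ and $\partial_\lambda U\le0$ where $\lambda=0$. Then $U\equiv0$, or $U>0$ in $\{\lambda\ge0\}$.
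\end{Lem}

\begin{proof}
Suppose $U\not\equiv0$. In $\{\lambda>0\}$ the operator $\cG$ is locally uniformly elliptic, so a nonconstant solution has no minimum there \cite[Theorem 3.5]{GT}. Hence $U>0$ for $\lambda>0$. Given $\xi_0\in\CH$, consider
\[
b=\lambda+N\lambda^2-2|\xi-\xi_0|^2\quad\text{on}\quad E=\{|\xi-\xi_0|^2\le\lambda\le1/N\},
\]
where $|\cdot|$ is the Euclidean norm. For large $N$ we have $\cG b=2N-8n-16r^2>0$ in $E$. Also $b\le0$ on the curved part of $\partial E$, and $U$ has a positive minimum on the top of $E$. So for small $\varepsilon>0$ we have $U\ge\varepsilon b$ on $\partial E$, and hence in $E$. If $U(\xi_0,0)$ were zero, this would give $\partial_\lambda U(\xi_0,0)\ge\varepsilon$, a contradiction.
\end{proof}

\section{Proof of Theorems \ref{main} and \ref{main2}}

The main step is the following comparison.

\begin{Prop}\label{spheres}
Let $0<p<\frac{Q+1}{Q-1}$, and let $U$ be a regular circular solution of \eqref{ext} that is positive in $\{\lambda\ge0\}$. Then, for every $R>0$,
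\begin{equation}\label{comp}
U_R\ge U\quad\text{in }B_R\setminus\{0\}.
\end{equation}
\end{Prop}

\begin{proof}
Fix $L>0$. We prove \eqref{comp} for $R=L$. Put
\[
M=(p+1)\max_{B_L}U^{p-1},\qquad \ell=\frac1{4M}.
\]
For $R\le L$, divide the set $\{\lambda=0,\ 0<\rho\le R\}$ into the \emph{shell}, where $R^4-\rho^4\le\ell^4$, and the \emph{core}, where $R^4-\rho^4>\ell^4$.

\smallskip
\emph{Step 1. If $R\le L$ and $(R/\rho)^\sigma U_R^p\ge U^p$ on the core, then \eqref{comp} holds.}

Let $d$ be the supremum of $(U-U_R)^+$ on the shell. It is finite because $U_R>0$. Since $1-q^p\le(p+1)(1-q)^+$ for $q\ge0$, we have $U^p-U_R^p\le Md$ on the shell. Together with the hypothesis and Lemma \ref{kelvin}, this gives
\[
\partial_\lambda(U_R-U)=U^p-(R/\rho)^\sigma U_R^p\le Md
\]
on both the shell and the core. Consider the polynomial
\[
h=\ell-\lambda+\ell^{-3}\,(\lambda^4+R^4-\rho^4).
\]
It is nonnegative in $B_R$, because $\lambda\le\max\{\ell,\lambda^4/\ell^3\}$. By \eqref{rho},
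\[
\cG h=\ell^{-3}\big(12\lambda^2-4(m+4)r^2\big)\le0,\qquad \partial_\lambda h=-1\ \text{ on }\{\lambda=0\}.
\]
Lemma \ref{MP} therefore applies to $U_R-U+Mdh$ and yields
\[
U-U_R\le Mdh\quad\text{in }B_R\setminus\{0\}.
\]
On the shell $h\le2\ell$, so $d\le2M\ell d=d/2$. Thus $d=0$, and \eqref{comp} follows.

\smallskip
\emph{Step 2. Induction on the radius.}

For every $R\le L$, on the core we have
\[
(R/\rho)^\sigma\ge\Lambda:=(1+\ell^4/L^4)^{\sigma/4}>1 .
\]
Since $U$ is continuous and positive on the compact set $B_L$, there is $k\in(0,1)$ such that
\[
\Lambda\,\big(k^mU(\delta_{k^2}z)\big)^p\ge U(z)^p\quad\text{for all }z\in B_L .
\]
Let $R\le L$, and suppose that \eqref{comp} holds for the radius $kR$. If $z\in B_R\setminus\{0\}$, then $\delta_{k^2}z\in B_{kR}\setminus\{0\}$, so \eqref{scale} gives
\[
U_R(z)=k^mU_{kR}(\delta_{k^2}z)\ge k^mU(\delta_{k^2}z).
\]
The last three displays imply the hypothesis of Step 1. Hence \eqref{comp} holds for the radius $R$.

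For $R\le\min\{\ell,L\}$ the core is empty, and \eqref{comp} holds by Step 1. Starting from $R=k^jL$ with $j$ large, we reach $R=L$ in $j$ steps.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
Suppose $U\not\equiv0$. Then $U>0$ by Lemma \ref{positive}. For $z\neq0$ and $0<\theta\le1$, apply \eqref{comp} at the point $\delta_\theta z$ with $R=\theta^{1/2}\rho(z)$. This gives
\begin{equation}\label{mono}
U(\delta_\theta z)\le\theta^{-m/2}\,U(z),
\end{equation}
which is trivially true for $z=0$ as well. For $R\ge1$, let $\mu(R)=\min_{B_R}U$ be attained at $z_R$. Taking $z=z_R$ and $\theta=1/R$ in \eqref{mono}, we find
\begin{equation}\label{lower}
\mu(1)R^{-m/2}\le\mu(R)\le\mu(1).
\end{equation}

Next, let $a=1/(2m+8)$ and
\[
\phi=aR\Big(1-\frac{\rho^4}{R^4}\Big)-\lambda+\frac{\lambda^2}R .
\]
By \eqref{rho}, $\cG\phi=\frac2R(1-r^2/R^2)\ge0$ in $B_R$. Moreover $\partial_\lambda\phi=-1$ where $\lambda=0$, and $\phi\le0$ where $\rho=R$. Lemma \ref{MP} and continuity give $U\ge\mu(R)^p\phi$ in $B_R$. Now fix $\theta=a/4$. In $B_{\theta R}$ we have $\phi\ge aR/2-\theta R=\theta R$, so by \eqref{mono}
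\[
\theta R\,\mu(R)^p\le U(\delta_\theta z_R)\le\theta^{-m/2}\mu(R).
\]
Thus $R\,\mu(R)^{p-1}$ is bounded as $R\to\infty$. But by \eqref{lower} it is at least $\mu(1)^{p-1}R$ if $p\le1$, and at least $\mu(1)^{p-1}R^{\sigma/2}$ if $p>1$. This is a contradiction.
\end{proof}

To obtain Theorem \ref{main}, it remains to check that Theorem \ref{main2} applies to the Poisson integral.

\begin{Lem}\label{lem-ext}
Let $u\in C^2(\CH)$ be positive and satisfy \eqref{tail}. Then the function $U$ in \eqref{poisson} is positive and regular, and $\cL U=0$ in $\CH\times\R^+$. If $u$ is circular, so is $U$.
\end{Lem}

\begin{proof}
Positivity is clear. The rotations $x+iy\mapsto e^{i\alpha}(x+iy)$ are automorphisms of $\CH$ that preserve $K$ and the Lebesgue measure, which proves the last assertion.

For $(\xi,\lambda)$ in a compact subset of $\CH\times\R^+$, the polynomial $\rho^4(\eta^{-1}\circ\xi,\lambda)$ is comparable to $(1+|\eta|_\bH)^4$, and its derivatives in $(\xi,\lambda)$ are $O((1+|\eta|_\bH)^4)$. So the kernel in \eqref{poisson} and its derivatives are $O((1+|\eta|_\bH)^{-Q-1})$, and we may differentiate under the integral sign. Since $\cL K=\cG K=0$ and $\cL$ is left invariant, $\cL U=0$.

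Finally, $K(\cdot,\lambda)$ is even and has integral one. Hence $U(\xi,\lambda)=u(\xi)-\lambda I(\xi,\lambda)$, where
\[
I(\xi,\lambda)=\frac{c_n}2\int_{\CH}\frac{2u(\xi)-u(\xi\circ\eta)-u(\xi\circ\eta^{-1})}{\rho(\eta,\lambda)^{Q+1}}\,d\eta .
\]
This integral converges uniformly for bounded $\xi$ and all $\lambda\ge0$. Indeed, the denominator is at least $|\eta|_\bH^{Q+1}$. Near $\eta=0$ the numerator is $O(|\eta|_\bH^2)$, because $\xi$ is the Euclidean midpoint of $\xi\circ\eta$ and $\xi\circ\eta^{-1}$. The tails are uniformly small by \eqref{tail}, after the substitutions $\eta'=\xi\circ\eta^{\pm1}$. So $I$ is continuous up to $\lambda=0$. It follows that $U$ is differentiable at each point $(\xi,0)$, with $\partial_\lambda U(\xi,0)=-I(\xi,0)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $u\in C^2(\CH)$ be a positive circular solution of \eqref{P}, and let $U$ be its Poisson integral. By Lemma \ref{lem-ext} and \eqref{DN}, the function $z\mapsto U(\delta_\kappa z)$ is a positive, regular, circular solution of \eqref{ext}. This contradicts Theorem \ref{main2}.
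\end{proof}

\end{document}
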